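# On the stable and generic breaking of non-symmetric solutions of the relativistic cold plasma equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that solutions of the relativistic Euler–Maxwell equations for a cold electron plasma have a finite lifespan for an open and dense set of initial data in $H^s(\mathbb R^d)$, $d=1,2,3$. No symmetry is assumed, and the self-consistent magnetic field is retained. Every blow-up with bounded momentum and rate $(T-t)^{-1}$ persists under small perturbations of the data. Blow-up of this kind occurs in every neighborhood of the state of rest.

## 1. Introduction

The subject of this paper is the relativistic Euler–Maxwell system without pressure,
$$\partial_t n+\operatorname{div}(nv)=0,\qquad \partial_t p+(v\cdot\nabla)p=-E-v\times B,\tag{1}$$
$$\partial_tE=\operatorname{rot}B+nv,\quad \partial_tB=-\operatorname{rot}E,\quad \operatorname{div}E=1-n,\quad \operatorname{div}B=0.\tag{2}$$
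The unknowns are the electron density $n>0$, the momentum $p$ and the field $F=(E,B)$. The velocity is $v=p/\gamma$, where $\gamma=\sqrt{1+|p|^2}$. The vectors $p,E,B$ have three components and depend on $t$ and $x\in\mathbb R^d$, $d=1,2,3$. For $d<3$ we also regard them as functions on $\mathbb R^3$ that do not depend on the remaining coordinates.

This system is the basic fluid model of laser wakefield acceleration [7]. Since the work of Dawson [3], physicists have expected its oscillations to break, that is, to produce an infinite density, even at small amplitude. The rigorous theory concerns plane and radial electrostatic oscillations, which obey ordinary differential equations along characteristics. We ask whether breaking survives when the symmetry is lost and the plasma can radiate, and how typical it is.

A dot will denote the derivative $\partial_t+v\cdot\nabla$ along the characteristics $x=X(t,a)$, where $\partial_tX=v(t,X)$ and $X(0,a)=a$. Put $K=-E-v\times B$. Eliminating $n$, we obtain a system for $U=(p,E,B)$:
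$$\dot p=K,\qquad \partial_tE-\operatorname{rot}B+v\operatorname{div}E=v,\qquad \partial_tB+\operatorname{rot}E+v\operatorname{div}B=0.\tag{3}$$
Both $\operatorname{div}B$ and $1-\operatorname{div}E$ satisfy the continuity equation. We fix an integer $s\ge4$ and take the initial data from one of the sets
$$\mathcal X=\{U_0\in H^s(\mathbb R^d):\ \operatorname{div}B_0=0,\ n_0=1-\operatorname{div}E_0>0\},\qquad 
\mathcal X_0=\{U_0\in\mathcal X:\ B_0=\operatorname{rot}p_0\}.$$
The second set consists of the flows without generalized vorticity. Each $U_0\in\mathcal X$ generates a unique solution on a maximal interval $[0,T^*)$, see Sec. 3. The supremum norm in $x$ is denoted by $\|\cdot\|$.

**Definition 1.** A solution *breaks at the point* $(t_*,x_*)$ if $T^*=t_*<\infty$ and $(t_*-t)\,n$ has a finite positive limit along a characteristic that tends to this point.

**Definition 2.** A solution has a *type I blow-up* if $T^*<\infty$ and
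$$\sup_{t<T^*}\Big(\|p\|+(T^*-t)\big(\|n\|+\|\nabla p\|\big)\Big)<\infty .$$

Our main result is as follows.

**Theorem 1.** *Let $d\in\{1,2,3\}$. The data with $T^*<\infty$ contain an open and dense subset $\mathcal O$ of $\mathcal X$. Every $U_0\in\mathcal O$ coincides on some ball $|x-x_*|\le t_*$ with the data of a solution that breaks at $(t_*,x_*)$. The same is true with $\mathcal X_0$ in place of $\mathcal X$.*

It rests on two further results. The first needs no smallness or symmetry.

**Theorem 2.** *The set $\mathcal W\subset\mathcal X$ of data leading to a type I blow-up is open, and $T^*$ is continuous on $\mathcal W$. Every solution with data in $\mathcal W$ breaks at some point.*

For the second, let $\mathbf r$ be the radius vector in $\mathbb R^d$, let $r=|\mathbf r|$, and put
$$\nu(r)=\frac{(d-1)(4-d)}{24\,r^2}-\frac3{16}.\tag{4}$$

**Theorem 3.** *Let $\phi\in C_c^\infty(0,\infty)$, $\phi\not\equiv0$. Then $w_*=\max|\phi\,(\nu\phi^2)'|$ is positive, and for the data*
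$$p_0=\varepsilon\phi(r)\,\mathbf r/r,\qquad E_0=B_0=0\tag{5}$$
*we have $T^*=(1+O(\varepsilon))/(w_*\varepsilon^3)$ as $\varepsilon\to0^+$. For almost every small $\varepsilon>0$ these data belong to $\mathcal W$.*

Theorem 1 says that global solutions are exceptional: their data form a nowhere dense set. Generic data determine a classical solution in a backward light cone, and the density is infinite at its vertex. The situation with pressure is the opposite. There, for $d=3$, small localized data without generalized vorticity give global solutions [9, 12]. Those proofs use the dispersion of longitudinal waves, which is absent for cold electrons (see the discussion in [6]).

For the non-relativistic Euler–Poisson equations on the line, an open set of global solutions was found in [5]. Rozanova [18] studied radial solutions in higher dimensions and found that they generally blow up unless $d=4$. Sharp radial criteria were then given in [2, 1], and plane relativistic oscillations are treated in [22, 20]. Large radial data with pressure are considered in [13]. Without these symmetries, there are lower bounds for the lifespan of electrostatic solutions [19] and instability results for affine solutions, which grow at infinity [23]. To our knowledge, no blow-up theorem for (1), (2) was available for finite-energy solutions with a self-consistent magnetic field.

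Our starting point is the idea of [18]. By the Radon lemma, the Riccati equation for the derivatives becomes linear along characteristics, and blow-up means that a denominator vanishes. When the period depends on the amplitude, this denominator oscillates with a growing amplitude. We do not use the Floquet exponents computed in [18]; the growth obtained below is linear in time. The crossing of characteristics with different periods also appears in [3, 2], and the law $\varepsilon^{-3}$ is known at a formal level in physics, see [4, 11].

The difficulty is that, without symmetry, the linear system has a nonlocal coefficient that is not integrable up to the blow-up time. We estimate it by the method of Glassey and Strauss [10]. We then pass from the Radon system to its minors, where the nonlocal term cancels from the equation for the denominator.

## 2. Radial solutions along characteristics

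For the data (5), consider the family of oscillators
$$\dot R=\frac P{\sqrt{1+P^2}},\qquad \dot P=-\frac{R^d-a^d}{d\,R^{d-1}},\qquad R(0)=a,\quad P(0)=A,\tag{6}$$
with $a>0$ and $A=\varepsilon\phi(a)$. Put $j=\partial_aR$, where the derivative includes the dependence of $A$ on $a$. Outside $\operatorname{supp}\phi$ we have $R=a$ and $P=0$. While $j>0$, the map $a\mapsto R$ is a diffeomorphism, and we may define, at $r=R(t,a)$,
$$p=P\,\frac{\mathbf r}r,\qquad E=\frac{R^d-a^d}{d\,R^{d-1}}\,\frac{\mathbf r}r,\qquad B=0,\qquad n=\frac{a^{d-1}}{R^{d-1}j}.\tag{7}$$
Direct differentiation shows that (7) solves (1), (2). Hence $T^*$ is the first time at which $j$ vanishes, and $j$ is the denominator mentioned above.

**Lemma 1.** *For $a$ in a compact subinterval of $(0,\infty)$ and small $|A|$, the solution of (6) has the form $R=a+A\,\Xi(\Omega t,a,A)$. The functions $\Xi$ and $\Omega=\Omega(a,A)$ are smooth, $\Xi$ is $2\pi$-periodic in its first argument, and*
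$$\Xi(\theta,a,0)=\sin\theta,\qquad \Omega=1+\nu(a)A^2+O(A^3).$$

*Proof.* In the variables $(R-a)/A$ and $P/A$, system (6) is Hamiltonian and smooth in $(a,A)$. At $A=0$ it is the harmonic oscillator. Thus the orbit through $(0,1)$ is closed, and its period is smooth by the implicit function theorem.

The displacement $\xi=R-a$ satisfies
$$\ddot\xi+\xi=\alpha\xi^2-\beta\xi^3+\tfrac32\,\xi\dot\xi^2+O(A^4),\qquad \alpha=\frac{d-1}{2a},\quad\beta=\frac{d^2-1}{6a^2}.$$
We substitute $\xi=A\sin\theta+A^2\xi_2(\theta)+A^3\xi_3(\theta)+\dots$ with $\theta=\Omega t$. At order $A^2$, periodicity excludes a term of order $A$ in $\Omega$. It also gives $\xi_2=\alpha(\frac12+\frac16\cos2\theta)$ up to first harmonics, which produce no resonance at the next order. At order $A^3$ the coefficient of $\sin\theta$ must vanish. For the coefficient $\nu$ of $A^2$ in $\Omega$ this means
$$2\nu+\tfrac56\alpha^2-\tfrac34\beta+\tfrac38=0,$$
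which is (4). $\square$

The first term of (4) agrees with the period found in [18]. The second is the relativistic correction.

*Proof of Theorem 3.* Put $w=\phi(\nu\phi^2)'$. If $w\equiv0$, then $\nu\phi^2$ is constant on each component of $\{\phi\ne0\}$ and vanishes at its ends. This is impossible, since $\nu$ has at most one zero. So $w_*>0$.

Let $\theta=t\,\Omega(a,\varepsilon\phi(a))$. By Lemma 1,
$$j=1+\varepsilon j_1(\theta,a,\varepsilon)+\varepsilon^3t\,j_2(\theta,a,\varepsilon),\qquad j_2(\theta,a,0)=w(a)\cos\theta,\tag{8}$$
with smooth functions $j_1,j_2$ that are periodic in $\theta$. Hence $j>0$ for $w_*\varepsilon^3t\le1-C\varepsilon$. At a point where $|w|=w_*$, the product $w\cos\theta$ equals $-w_*$ once in every period. So $j$ becomes negative before $w_*\varepsilon^3t=1+C\varepsilon$. This proves the formula for $T^*$.

It remains to exclude a tangential contact of $j$ with zero. Let $\Sigma$ be the set of $(t,a,\varepsilon)$ with $\varepsilon$ small, $0<w_*\varepsilon^3t<2$ and $j=\partial_tj=\partial_aj=0$. Put $D=\varepsilon\,\partial_\theta j_1+\varepsilon^3t\,\partial_\theta j_2$. On $\Sigma$, the equation $\partial_tj=\Omega D+\varepsilon^3j_2=0$ gives $D=O(\varepsilon^3)$, and the equation $j=0$ gives $\varepsilon^3tj_2=-1+O(\varepsilon)$. Since $\partial_\varepsilon\theta=O(\varepsilon^{-2})$, we obtain
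$$\partial_\varepsilon j=D\,\partial_\varepsilon\theta+3\varepsilon^2tj_2+O(1)=-3/\varepsilon+O(1)\ne0\quad\text{on }\Sigma.$$
Near each point of $\Sigma$, the set $\{j=0\}$ is therefore the graph of a smooth function $\varepsilon(t,a)$. The points of $\Sigma$ correspond to its critical points. Countably many such graphs cover $\Sigma$, so by Sard's theorem the projection of $\Sigma$ to the $\varepsilon$-axis has measure zero.

Take $\varepsilon$ outside this projection. Every zero of $j(T^*,\cdot)$ is a minimum, so $\partial_aj=0$ there, and consequently $\partial_tj<0$. By compactness, $j\ge c(T^*-t)$ for $0\le t\le T^*$. Formula (7) shows that $p$ is bounded and $n+|\nabla p|\le C(1+1/j)$. Thus the blow-up is of type I. $\square$

## 3. The behavior of the field and its derivatives

The well-posedness of charged dust coupled to Maxwell's equations is known, see [16]. We need an explicit symmetrizer. For a constant vector $v$ and arbitrary fields $E,B$,
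$$\begin{aligned}&(E+v\times B)\cdot(\partial_tE-\operatorname{rot}B+v\operatorname{div}E)+(B-v\times E)\cdot(\partial_tB+\operatorname{rot}E+v\operatorname{div}B)\\
&\quad=\partial_t\Big(\tfrac12|F|^2-v\cdot(E\times B)\Big)+\operatorname{div}\Big(E\times B+(v\cdot E)E+(v\cdot B)B-\tfrac12|F|^2v\Big).\end{aligned}\tag{9}$$
The energy density in (9) is at least $\frac12(1-|v|)|F|^2$, so (3) is symmetrizable hyperbolic. Its characteristic speeds in a unit direction $e$ are $v\cdot e$ and $\pm1$. The standard theory [14, 15] gives the following facts.

- **(P1)** There is a unique maximal solution $U\in C([0,T^*);H^s)\cap C^1([0,T^*);H^{s-1})$. Data bounded in $H^s$ have a common existence interval on which the solutions are bounded in $H^s$. In particular, the $H^s$ norm is unbounded if $T^*<\infty$.
- **(P2)** If $T<T^*(U_0)$, then $T^*>T$ near $U_0$, and the solution depends continuously on the data in $C([0,T];H^s)$.
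- **(P3)** Solutions whose data agree on a ball agree in the backward light cone based on that ball, as long as both exist.

Since $s\ge4$, the functions $U$, $\nabla U$ and $n$ are $C^1$ in $(t,x)$. We write
$$Z=\|U\|_{H^s},\qquad N=\|n\|,\qquad f=1+\|F\|,\qquad G=\|\nabla F\|.$$
Note that $N\ge1$. In Secs. 3 and 4, the constants $C$ depend only on $s$ and on the number $\Lambda$ in the hypotheses.

**Lemma 2.** *If $|p|\le\Lambda$ on $[0,t]$, then*
$$Z(t)\le CZ(0)\exp\Big(C\int_0^t\big(\|\nabla p\|+N+f\big)\,d\sigma\Big).$$

*Proof.* We differentiate (3) up to $s$ times and use the symmetrizer (9). The derivatives of its coefficients are bounded by $C(\|\nabla p\|+f)$. The right-hand sides of (3) are bounded in $H^s$ by $CfZ$. As $\operatorname{div}B=0$, the only commutators are $[\partial^k,v]\cdot\nabla p$ and $[\partial^k,v]\operatorname{div}E$, $|k|\le s$. We apply Moser's inequality
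$$\|[\partial^k,v]g\|_{L^2}\le C\big(\|\nabla v\|\,\|g\|_{H^{s-1}}+\|v\|_{H^s}\|g\|\big).$$
Since $\|\operatorname{div}E\|\le N$, both commutators are bounded in $L^2$ by $C(\|\nabla p\|+N)Z$. Gronwall's inequality completes the proof. $\square$

It is essential that $G$ does not occur in this estimate.

We turn to retarded integrals over $\mathbb R^3$. Let $k(y,\zeta)$ be a kernel that is smooth for $y\ne0$, where $\zeta$ stands for the momentum. Let $g(t,x)$ be a $C^1$ function that vanishes for small $t$. Put
$$\langle k,g\rangle(t,x)=\int_{|y|<t}k(y,\tilde p)\,\tilde g\,\tilde n\,dy,$$
where the tilde means evaluation at $(t-|y|,x+y)$. If $|k|\le|y|^{-m}$, then
$$|\langle k,g\rangle|\le4\pi\int_0^t(t-\sigma)^{2-m}N(\sigma)\|g(\sigma)\|\,d\sigma.\tag{10}$$
We write $\omega=y/|y|$ and $\varkappa=1+v(\zeta)\cdot\omega$. For the index $0$ we agree that $\partial_0=\partial_t$, $\omega_0=1$ and $\partial_{y_0}=0$.

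**Lemma 3.** *Suppose that $k$ vanishes near $y=0$ or is homogeneous of degree $-1$ in $y$. Put $l=k/\varkappa$. Then, for $i=0,1,2,3$,*
$$\partial_i\langle k,g\rangle=\langle\omega_i\,v\cdot\nabla_yl-\varkappa\,\partial_{y_i}l,\ g\rangle+\langle\omega_i\nabla_\zeta l,\ Kg\rangle+\langle\omega_il,\ \dot g\rangle.\tag{11}$$

*Proof.* Let $k$ vanish near $y=0$. Since $|v|<1$, the characteristic with label $a$ meets the backward cone of $(t,x)$ at most once. It does so at the time $\sigma$ determined by
$$\sigma=t-|y|,\qquad y=X(\sigma,a)-x.$$
With $J=\partial X/\partial a$ we have $J\,da=(I+v\otimes\omega)\,dy$ and $n\det J=n_0(a)$. Hence $n_0\,da=\varkappa\,\tilde n\,dy$, and
$$\langle k,g\rangle=\int l\big(y,\,p(\sigma,X(\sigma,a))\big)\,g(\sigma,X(\sigma,a))\,n_0(a)\,da.$$
For fixed $a$, implicit differentiation gives $\partial_i\sigma=\omega_i/\varkappa$ and $\partial_iy=v\,\omega_i/\varkappa-e_i$, where $e_0=0$ and $e_1,e_2,e_3$ is the standard basis. No boundary term arises, because $g$ vanishes for small times. We differentiate under the integral, use $\dot p=K$ and return to the variable $y$. This gives (11).

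If $k$ is homogeneous of degree $-1$, we cut it off for $|y|\le\delta$. The derivative of the cutoff contributes $O(\delta)$, and all other terms converge locally uniformly as $\delta\to0$. $\square$

This is a fluid version of the Glassey–Strauss representation [10], and the logarithmic splitting below also comes from their work. Put
$$Q=\nabla\dot v,\qquad \Gamma(t)=\sup_{\sigma\le t}f(\sigma)+\int_0^t\|Q(\sigma)\|\,d\sigma.$$
The function $\Gamma$ is continuous, nondecreasing and at least $1$.

**Lemma 4.** *Let a solution exist on $[0,T)$, where $T$ need not be its lifespan. Suppose that*
$$T\le\Lambda,\qquad Z(0)\le\Lambda,\qquad |p|\le\Lambda,\qquad (T-t)\big(N+\|\nabla p\|\big)\le\Lambda.$$
*Then, with $L(t)=\log\big(e+\frac1{T-t}\big)$,*
$$f\le CL,\qquad G\le\frac{CL}{T-t},\qquad\Gamma\le CL^2.$$

*Proof.* By (P1) there is $t_1=t_1(\Lambda)>0$ such that $Z\le C$ for $t\le t_1$. Take a smooth function $\chi(t)$ equal to $0$ for $t\le t_1/2$ and to $1$ for $t\ge t_1$. From (2),
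$$\Box E=\nabla n+\partial_t(nv),\qquad \Box B=-\operatorname{rot}(nv),\qquad \Box=\partial_t^2-\Delta.$$
The retarded solutions of $\Box\Phi=\chi n$ and $\Box\Psi=\chi nv$ are
$$\Phi=\Big\langle\frac1{4\pi|y|},\chi\Big\rangle,\qquad \Psi=\Big\langle\frac{v(\zeta)}{4\pi|y|},\chi\Big\rangle.$$
The difference $F^0=F-(\nabla\Phi+\partial_t\Psi,\,-\operatorname{rot}\Psi)$ solves a wave equation with the Cauchy data of $F$. Its source is bounded in $H^2(\mathbb R^d)$ and vanishes for $t\ge t_1$. Therefore $F^0$ is bounded in $H^3(\mathbb R^d)\subset W^{1,\infty}$. Lemma 3 now gives
$$F=F^0+\langle k_2,\chi\rangle+\langle k_1,\chi K\rangle+\langle \hat k_1,\dot\chi\rangle.\tag{12}$$
Here $k_2$ is homogeneous of degree $-2$ in $y$, and $k_1,\hat k_1$ are homogeneous of degree $-1$. These kernels and their derivatives are bounded for $|y|=1$, $|\zeta|\le\Lambda$.

We have $(t-\sigma)N(\sigma)\le\Lambda$ and $\int_0^tN\,d\sigma\le CL(t)$. Thus (10) and (12) give
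$$f(t)\le CL(t)+C\int_0^tf\,d\sigma.$$
As $L$ increases, it follows that $f\le CL$. Lemma 2 then yields
$$1+Z(\sigma)\le e^{CL(t)}\qquad(\sigma\le t).\tag{13}$$

Next we differentiate (12) in $x$. For the last two terms we use Lemma 3 and the bound $|\dot K|\le C(G+N+f^2)$, which follows from (1), (2).

We split $k_2$ smoothly into a part supported in $|y|\ge\delta$ and a part supported in $|y|\le2\delta$. Lemma 3 applies to the first part, whose $y$-derivatives are $O(|y|^{-3})$ uniformly in $\delta$. In the second part we differentiate $\tilde n$ and $\tilde p$ directly. Altogether,
$$\begin{aligned}G(t)\le{}& C+C\delta\sup_{\sigma\le t}(1+Z)^2+C\int_0^{(t-\delta)_+}\frac{N(\sigma)}{t-\sigma}\,d\sigma\\
&+C\int_0^tNf\,d\sigma+C\int_0^t(t-\sigma)N\,(G+N+f^2)\,d\sigma.\end{aligned}$$
By (13) we can choose $\delta=e^{-C'L(t)}$ so that the second term is bounded. The first integral is then at most $CL(t)/(T-t)$. The second is at most $CL^2\le CL/(T-t)$. Hence
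$$G(t)\le\frac{CL(t)}{T-t}+C\int_0^tG\,d\sigma,$$
and the bound for $G$ follows from Gronwall's inequality.

Finally,
$$\dot v=-\gamma^{-1}\big(E+v\times B-(v\cdot E)\,v\big).\tag{14}$$
Therefore $\|Q\|\le C(G+f\|\nabla p\|)\le CL/(T-t)$, and integration gives $\Gamma\le CL^2$. $\square$

## 4. Linearization and the minors of the Radon system

Along characteristics, the $3\times3$ matrix $M=(\partial_kv_i)$ and the specific volume $q=1/n$ satisfy
$$\dot M=-M^2+Q,\qquad \dot q=q\operatorname{tr}M.\tag{15}$$
The Radon linearization of this Riccati equation is $M=\dot JJ^{-1}$, $\ddot J=QJ$. Lemma 4 does not bound $\dot J$, so we use instead
$$q,\qquad Y_1=qM,\qquad Y_2=q\operatorname{adj}M,\qquad Y_3=q\det M,$$
where $\operatorname{adj}$ denotes the adjugate matrix. Up to signs and the factor $n_0(a)$, these are the $3\times3$ minors of the pair $(J,\dot J)$, that is, its Plücker coordinates.

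**Lemma 5.** *Along every characteristic,*
$$\begin{aligned}\dot q&=\operatorname{tr}Y_1,&\qquad \dot Y_1&=(\operatorname{tr}Y_2)I-Y_2+qQ,\\ \dot Y_2&=Y_3I+\mathcal B(Y_1,Q),&\qquad \dot Y_3&=\operatorname{tr}(Y_2Q),\end{aligned}\tag{16}$$
*where $\mathcal B$ is a fixed bilinear map. If $|p|\le\Lambda$, then the proper specific volume $z=\gamma/n$ satisfies*
$$\ddot z=2\gamma\operatorname{tr}Y_2+\gamma^{-2}-q+O\big(f|Y_1|+f^2q\big).\tag{17}$$

*Proof.* The Cayley–Hamilton theorem gives
$$M^2=(\operatorname{tr}M)M-(\operatorname{tr}\operatorname{adj}M)I+\operatorname{adj}M.$$
Together with (15), this yields the equation for $Y_1$.

The derivative of $\operatorname{adj}$ at $M$ in the direction $Q$ is a bilinear expression $\mathcal B(M,Q)$, and that of $\det$ is $\operatorname{tr}((\operatorname{adj}M)Q)$. In the direction $-M^2$ these derivatives equal
$$-(\operatorname{tr}M)\operatorname{adj}M+(\det M)I\qquad\text{and}\qquad-(\operatorname{tr}M)\det M.$$
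For invertible $M$ this follows from $\operatorname{adj}M=(\det M)M^{-1}$, and in general by continuity. This proves (16). In particular, $\ddot q=2\operatorname{tr}Y_2+q\operatorname{tr}Q$.

Since $|\nabla p|\le C|M|$, the divergence of (14) gives
$$\gamma\operatorname{tr}Q=n-1+v\cdot\operatorname{rot}B+v\cdot(v\cdot\nabla)E+O(f|M|).$$
On the other hand, $\dot\gamma=-v\cdot E$, so by (2)
$$\ddot\gamma=-n|v|^2-v\cdot\operatorname{rot}B-v\cdot(v\cdot\nabla)E+O(f^2).$$
The nonlocal terms cancel in the sum:
$$\gamma\operatorname{tr}Q+\ddot\gamma=n\gamma^{-2}-1+O(f|M|+f^2).$$
Substituting this into $\ddot z=\gamma\ddot q+2\dot\gamma\dot q+\ddot\gamma q$, we get (17). $\square$

Equation (17) is a form of the Raychaudhuri equation [17] for charged dust.

**Lemma 6.** *Let a solution exist on $[0,T)$, and suppose that*
$$Z(0)\le\Lambda,\qquad n_0\ge1/\Lambda,\qquad \int_0^T\Gamma^2dt\le\Lambda.$$
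*Then $|Y_k|\le C\Gamma^k$ for $k=1,2,3$, and*
$$\gamma\le C,\qquad|\dot z|\le C,\qquad|\ddot z|\le C\Gamma^2,\qquad|\nabla p|\le C(n+\Gamma).\tag{18}$$

*Proof.* We have $\int_0^T\Gamma\,dt\le\Lambda$. Since $|\dot p|\le2\Gamma$, the momentum is bounded. Fix a characteristic and put
$$m(t)=\sup_{\sigma\le t}\Big(q+\sum_{k=1}^3\Gamma^{-k}|Y_k|\Big),\qquad H(t)=1+\int_0^t\Gamma m\,d\sigma.$$
We integrate the equations (16) in order, using the monotonicity of $\Gamma$ and $H$ and the bound $\int_0^t\|Q\|\,d\sigma\le\Gamma(t)$. This gives successively
$$q\le CH,\qquad|Y_1|\le C\Gamma H,\qquad|Y_2|\le C\Gamma^2H,\qquad|Y_3|\le C\Gamma^3H.$$
Hence $m\le CH$ and $H'\le C\Gamma H$. It follows that $H\le C$, so $q\le C$ and $|Y_k|\le C\Gamma^k$. Now (17) gives $|\ddot z|\le C\Gamma^2$, and one integration gives $|\dot z|\le C$.

The last bound implies $q(\sigma)\le z(\sigma)\le Cq(t)+C(t-\sigma)$ for $\sigma\le t$. We insert this into the equation for $Y_1$:
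$$|Y_1(t)|\le C+C\int_0^t\Gamma^2d\sigma+Cq(t)\Gamma(t)+C\int_0^t(t-\sigma)\|Q\|\,d\sigma.$$
The last integral is at most $\int_0^t\Gamma\,d\sigma$. Thus $|Y_1|\le C(1+q\Gamma)$, that is, $|M|\le C(n+\Gamma)$. $\square$

## 5. Proof of the main theorem

Steps 1–4 prove Theorem 2, and steps 5 and 6 deduce Theorem 1. Lemma 6 turns a bound for $\int\Gamma^2dt$ into control of the denominator $z$. This control gives the type I rate, and Lemma 4 then improves the bound for $\int\Gamma^2dt$.

**1.** Let $\bar U$ have a type I blow-up at the time $T$. Quantities related to $\bar U$ carry a bar. By Lemma 4, $\int_0^T\bar\Gamma^2dt<\infty$. We choose $\Lambda\ge2$ so that $\bar U$ satisfies the hypotheses of both Lemma 4 and Lemma 6. Let $C_0\ge1$ be the constant in (18) that corresponds to $2\Lambda$.

By (18), $\bar z$ and $\dot{\bar z}$ have limits as $t\to T$, uniformly in the label $a$. We claim that
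$$\min_a\bar z(T,a)=0.\tag{19}$$
If the infimum were positive, $\bar N$ would be bounded. Then $\|\nabla\bar p\|$ would be integrable by (18), and $\bar Z$ would be bounded by Lemma 2. This contradicts (P1). The infimum is attained, since $\bar z(T,\cdot)$ is a uniform limit of continuous functions on $\mathbb R^d$ that tend to $1$ at infinity.

**2.** Choose $h<\min(1,T)$ such that $C_0\int_{T-h}^T\bar\Gamma^2dt\le1/(2\Lambda)$. The type I bound gives $\bar z(T-h,a)\ge h/\Lambda$. By Taylor's formula,
$$\bar z(T,a)-h\,\dot{\bar z}(T,a)\ge h/(2\Lambda).$$
With $c=h/(16\Lambda)$ we obtain, for every $a$,
$$\bar z(T,a)\ge4c\qquad\text{or}\qquad\dot{\bar z}(T,a)\le-4c.\tag{20}$$
On a characteristic that realizes (19), the second alternative holds. The position and the momentum have limits along it, and $(T-t)\bar n\to\bar\gamma/|\dot{\bar z}|>0$. Thus $\bar U$ breaks at its endpoint.

**3.** Put $\delta=c/C_0$ and $\mu=1+2C_0/c$. Let $\eta\in(0,T)$ be so small that
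$$C_0\mu\eta\le c,\qquad C_0\int_{T-\eta}^T\bar\Gamma^2dt\le c.$$
One more smallness condition on $\eta$ will appear in step 4. Set $t_0=T-\eta$. At the time $t_0$, the alternative (20) holds with $3c$ in place of $4c$, and $\inf\bar z\le C_0\eta$.

The functions $z=\gamma/n$ and $\dot z=(\gamma\operatorname{div}v-v\cdot E)/n$ at the time $t_0$ depend continuously on $U(t_0)\in H^s$ in the supremum norm. By (P2), all data in some neighborhood of $\bar U_0$ therefore generate solutions with $T^*>t_0$ and the following properties:

- **(a)** $Z(0)\le2\Lambda$, $\ n_0\ge1/(2\Lambda)$, and $\int_0^{t_0}\Gamma^2dt\le\Lambda+1$;
- **(b)** $(T-t)N(t)\le2\Lambda$ for $t\le t_0$;
- **(c)** at the time $t_0$, every point satisfies $z\ge2c$ or $\dot z\le-2c$;
- **(d)** at the time $t_0$, some point satisfies $z<2C_0\eta$.

For such a solution, let $T_1$ be the supremum of the times $t<\min(T^*,t_0+\mu\eta)$ for which $\int_{t_0}^t\Gamma^2d\sigma\le\delta$. Clearly $T_1>t_0$. Since $\delta\le1$, the bounds (18) hold on $[0,T_1)$ with the constant $C_0$. Along each characteristic, both $z$ and $\dot z$ thus change by at most $c$ on $[t_0,T_1)$.

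By (c), each characteristic satisfies either $z\ge c$ or $\dot z\le-c$ on this whole interval. As $z>0$ and $T_1-t_0\le1$, in both cases
$$z(t,a)\ge c\,(T_1-t),\qquad t_0\le t<T_1.\tag{21}$$
The characteristic from (d) is of the second kind, because $2C_0\eta\le2c$. Applying (21) to it at $t=t_0$, we find
$$T_1-t_0\le2C_0\eta/c<\mu\eta.\tag{22}$$

**4.** For $t\le t_0$ we have $T_1-t\le\mu(T-t)$. Together with (b) and (21), this gives
$$(T_1-t)N(t)\le\max(2\mu\Lambda,\ C_0/c),\qquad0\le t<T_1.$$
Moreover, $(T_1-t)\Gamma(t)\le\int_t^{T_1}\Gamma\,d\sigma\le2\Lambda$. The last bound in (18) now controls $(T_1-t)\|\nabla p\|$ as well.

Thus the hypotheses of Lemma 4 hold on $[0,T_1)$ with a constant that depends only on $\Lambda$, $C_0$ and $c$. Consequently,
$$\int_{t_0}^{T_1}\Gamma^2dt\le C_1\int_0^{\mu\eta}\log^4(e+1/\tau)\,d\tau,$$
where $C_1$ depends neither on $\eta$ nor on the perturbation. We require $\eta$ to be so small that the right-hand side is at most $\delta/2$.

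If $T_1<T^*$, this inequality and (22) would contradict the definition of $T_1$. Hence $T^*=T_1$, the blow-up is of type I, and $|T^*-T|\le\mu\eta$. Since $\eta$ can be arbitrarily small, Theorem 2 is proved.

**5.** Let $\mathcal Y$ be $\mathcal X$ or $\mathcal X_0$. It is an open subset of the closed subspace $\mathcal L\subset H^s$ defined by $\operatorname{div}B=0$ or by $B=\operatorname{rot}p$, respectively.

Smooth compactly supported elements are dense in $\mathcal L$. In the first case, we approximate $B$ by divergence-free fields whose Fourier transforms belong to $C_c^\infty(\mathbb R^d\setminus\{0\})$. These are curls of Schwartz fields, and we cut off the potentials. The components $p$ and $E$ are mollified and cut off directly. In the second case, we mollify and cut off $p$ and $E$, and set $B=\operatorname{rot}p$.

It therefore suffices to find, arbitrarily close to a given compactly supported $V_0\in\mathcal Y$, a nonempty open set of data with the properties stated in Theorem 1.

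**6.** By Theorem 3, there are data (5) that belong to $\mathcal W\cap\mathcal X_0$ and have an arbitrarily small $H^s$ norm. Let $T$ be their lifespan. Choose $\rho$ so that these data and $V_0$ are supported in $|x|\le\rho$. Let $\bar U_0$ be the translate of these data by a vector $x_0$ with
$$|x_0|>2\rho+2(T+1).$$
Let $W$ range over a small open ball in $\mathcal L$ centered at zero. If the ball is small enough, then:

- the data $U_0=V_0+\bar U_0+W$ form an open subset of $\mathcal Y$;
- by (P2), the solution with data $W$ exists on $[0,T+1]$;
- by Theorem 2, the solution with data $\bar U_0+W$ breaks at a point $(t_*,x_*)$ with $t_*<T+1$.

The breaking characteristic lies in the backward light cone of $(t_*,x_*)$, since $|v|<1$. The base of this cone is the ball $|x-x_*|\le t_*$. This ball must meet the support of $\bar U_0$. Otherwise, by (P3), the breaking solution would coincide in the cone with the solution generated by $W$, whose density is bounded.

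The ball therefore lies in $|x-x_0|\le\rho+2t_*$ and misses the support of $V_0$. So $U_0=\bar U_0+W$ on it. By (P3) again, the solution with data $U_0$ cannot exist beyond $t_*$.

The union $\mathcal O$ of all the open sets constructed in this way has the required properties. $\square$

## 6. Behavior of the density

The estimates above also describe a type I singularity. By Definition 2 and Theorem 2, $\|n\|$ is bounded above and below by positive multiples of $(T^*-t)^{-1}$. By Lemma 4, the field grows at most logarithmically.

Along a breaking characteristic, the identity $\dot z/z=\dot\gamma/\gamma+\operatorname{tr}M$ shows that $(T^*-t)\operatorname{tr}M\to-1$. Lemma 6 gives $|\operatorname{adj}M|\le Cn\Gamma^2$ and $|\det M|\le Cn\Gamma^3$, while $\Gamma\le CL^2$. Hence the eigenvalues of $(T^*-t)\nabla v$ tend to $-1,0,0$. To leading order, the electrons are compressed in exactly one direction.

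**Remark 1.** The data of every global solution lie in the closure of $\mathcal W$. Indeed, fix arbitrarily small data (5) in $\mathcal W$, with lifespan $T$. By (P2), the given global data can be approximated by compactly supported data with lifespan greater than $T+1$. After a sufficiently long translation, the two solutions have disjoint supports on $[0,T)$ by (P3). Their sum is then a solution with a type I blow-up.

**Remark 2.** One cannot expect all nonzero data to break. For $d=1$, the standing electromagnetic solitons of [8] are global solutions. By Remark 1, arbitrarily small perturbations of them break in finite time.

**Remark 3.** The perturbation that gives density in Theorem 1 is placed far from the original data. We do not prove density on a torus or among data with a fixed support. For data in $\mathcal O$, we also do not exclude an earlier singularity of another type outside the cone of Theorem 1. For data in $\mathcal W$, the breaking point is a first singularity.
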